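\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RH}{\widetilde{H}}

\title[Betti posets and nearly minimal cellular resolutions]{Betti posets and nearly minimal\\ cellular resolutions of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 05E40, 06A11, 55P15}

\begin{document}

\begin{abstract}
Tchernev and Varisco proved that the order complex of the Betti poset $\cB$ of a monomial ideal $I$ supports a free resolution of $I$. We replace the order complex by a CW complex, again graded by $\cB$, whose resolution is minimal in every homological degree except $2$ and $3$. The same complex serves all ideals with Betti poset isomorphic to $\cB$. It has $O(\beta^2)$ cells, where $\beta$ is the total Betti number of $I$, and this order is optimal for complexes graded by $\cB$. With unrestricted degrees $O(\beta^{3/2})$ cells suffice, but $O(\beta)$ cells do not. We also show that the minimal free resolution of $R/I$ is always the homogenized reduced chain complex of a pointed CW complex.
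\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Bayer, Peeva, and Sturmfels \cite{BPS,BS}, a standard way to resolve a monomial ideal $I$ in $R=\kk[x_1,\dots,x_m]$ has been to homogenize the chain complex of a space. Tchernev and Varisco \cite{TV} showed that the required space can be read off from the Betti poset $\cB$ of $I$: the order complex $\Delta(\cB)$ supports a free resolution, and the isomorphism class of $\cB$ determines the minimal one. However, $\Delta(\cB)$ can be exponentially larger than the minimal resolution. Some loss is unavoidable, because Velasco \cite{Vel} found ideals whose minimal resolution is supported on no CW complex.

The goal of this paper is to measure that loss. Write $\beta_d$ for the Betti numbers of $I$ and $\beta$ for their sum. Our first main result, Theorem~\ref{T:main-1}, replaces $\Delta(\cB)$ by a CW complex, graded by $\cB$, with
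\[
\text{exactly $\beta_d$ cells of dimension $d$, for every $d\ne2,3$.}
\]
Like $\Delta(\cB)$, it supports a resolution of every ideal whose Betti poset is isomorphic to $\cB$. The numbers of $2$-cells and $3$-cells are given by a formula in the fundamental groups of the lower intervals of $\cB$, and there are at most $\beta+2|\cB|\beta_1$ cells in all. Next we show in Theorem~\ref{T:main-2} that the extra cells disappear if one passes from $I$ to $R/I$ and works relative to a base point. In that sense every minimal monomial resolution is cellular. In Theorem~\ref{T:main-3} we allow degrees outside $\cB$. The number of $2$-cells then drops to at most $\min\{\beta_0\beta_1,\,2\beta_1|\cB|^{1/2}\}$, and the total to $O(\beta^{3/2})$.

Finally, Theorem~\ref{T:lower} shows that dimension $2$ is necessarily exceptional, that the quadratic bound is optimal for complexes graded by $\cB$, and that the bound $\beta_0\beta_1$ is optimal for arbitrary complexes, both up to a constant factor. It also strengthens Velasco's theorem: for an absolute constant $c>0$, there are ideals all of whose cellular resolutions have at least $c\beta^{1+c}$ cells. We do not determine the best exponent for arbitrary complexes. Our complexes are not simplicial, and Remark~\ref{R:cube} shows that no bound polynomial in $\beta$ holds for simplicial ones.

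The constructions adapt to graded spaces two classical ideas: building a cell structure from homology with the Hurewicz theorem, as in Wall \cite{Wall}, and killing a fundamental group with $2$-cells and $3$-cells, as in Quillen's plus construction. The observation that nonspherical homology classes obstruct cellular resolutions is Velasco's.

\section{Preliminaries}

Throughout, $\kk$ is a field and $I$ is a nonzero proper monomial ideal in $R$. Modules are $\ZZ^m$-graded, and $\ZZ^m$ is ordered coordinatewise, with join $\vee$. We put $\deg(I)=\{\alpha\mid x^\alpha\in I\}$. The \emph{Betti degrees} of a finitely generated module are the degrees of the basis elements of its minimal free resolution. Those of $I$ form the \emph{Betti poset} $\cB=\cB(I)$. We write $\beta_{d,\alpha}$ for the Betti numbers of the module $I$, and set $\beta_d=\sum_\alpha\beta_{d,\alpha}$ and $\beta=\sum_d\beta_d$. Thus $|\cB|\le\beta$. All CW complexes are finite. A space is \emph{acyclic} if it is nonempty and its reduced homology over $\kk$ vanishes. Simply connected spaces are nonempty and connected.

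\begin{definition}[cf.\ \cite{BW}]
A \emph{graded CW complex} is a CW complex $X$ with a degree $\deg c\in\ZZ^m$ for each cell $c$, such that the cells of degree at most $\alpha$ form a subcomplex $X_{\le\alpha}$ for every $\alpha$. It is \emph{graded by $\cB$} if all degrees lie in $\cB$. We write $f_{d,\alpha}$ for the number of $d$-cells of degree $\alpha$, and $f_d=\sum_\alpha f_{d,\alpha}$.

Let $G(X)$ be the complex of free $R$-modules with the cells as a homogeneous basis and with differential
\[
\partial c=\sum_{c'}[c:c']\,x^{\deg c-\deg c'}c',
\]
where $[c:c']$ is the incidence number. We say that $X$ \emph{supports a free resolution of $I$} if $G(X)$ is a free resolution of $I$.
\end{definition}

The strand of $G(X)$ in degree $\alpha$ is the cellular chain complex of $X_{\le\alpha}$ over $\kk$. So $X$ supports a free resolution of $I$ exactly when $X_{\le\alpha}$ is acyclic for $\alpha\in\deg(I)$ and empty for all other $\alpha$.

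Recall that a finite free resolution is the direct sum of the minimal one, $F$, and of trivial complexes $0\to R(-\gamma)\to R(-\gamma)\to0$. In particular $f_{d,\alpha}\ge\beta_{d,\alpha}$. For a downward closed set $U\subseteq\ZZ^m$, let $X_U$ be the subcomplex of cells with degree in $U$. For a complex $G$ of free modules, let $G_U$ be obtained from the subcomplex generated in degrees in $U$ by setting all variables equal to $1$.

\begin{lemma}\label{L:lower-set}
If $X$ supports a free resolution of $I$, then $H_*(X_U;\kk)\cong H_*(F_U)$.
\end{lemma}

\begin{proof}
The functor $G\mapsto G_U$ is additive, sends trivial complexes to exact ones, and sends $G(X)$ to the cellular chain complex of $X_U$.
\end{proof}

We use the following facts from \cite{TV}. For $\alpha\in\cB$ one has
\begin{equation}\label{E:betti}
\beta_{d,\alpha}=\dim_\kk\RH_{d-1}\bigl(\Delta(\cB_{<\alpha});\kk\bigr)
\end{equation}
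by \cite[Theorem 5.2]{TV}. If a free resolution of $I$ has its basis in degrees from $\cB$, then its restriction to these degrees is a free resolution of the constant module over the poset $\cB$, and homogenizing the restriction recovers the original resolution \cite[Propositions 3.8 and 4.4]{TV}. The next lemma repeats the argument of \cite[Theorem 5.3]{TV}.

\begin{lemma}\label{L:relabel}
Let $G$ be a free resolution of $I$ with basis in degrees from $\cB$. Let $J$ be a monomial ideal in another polynomial ring over $\kk$, and let $\theta\colon\cB\to\cB(J)$ be an isomorphism. Replacing each degree $\alpha$ by $\theta(\alpha)$, and adjusting the monomials in the differential accordingly, turns $G$ into a free resolution of $J$.
\end{lemma}

\begin{proof}
Identify the two posets by $\theta$. The restrictions of $G$ and of the minimal resolution of $J$ are free resolutions of the same constant module, so they are chain homotopy equivalent. Their homogenizations with respect to the degrees in $\cB(J)$ are therefore chain homotopy equivalent too.
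\end{proof}

\begin{example}
Let $I\subset\kk[x_1,\dots,x_n,y]$ be generated by $u_i=y^i\prod_{l\ne i}x_l$ for $1\le i\le n$. The path $u_1,u_2,\dots,u_n$ supports the minimal resolution, so $\beta=2n-1$. The degrees of its edges form a chain, so $\Delta(\cB)$ has at least $2^{n-1}$ faces.
\end{example}

The Betti poset was also studied by Clark and Mapes \cite{CM}, and it was extended to toric rings in \cite{TV2}. Batzies and Welker \cite{BW} shrink cellular resolutions by discrete Morse theory, which reaches the minimal resolution for special classes of ideals; see \cite{BC} for recent cases. In the other direction, Reiner and Welker \cite{RW} showed before Velasco that regular cell complexes do not suffice. Clark and Tchernev \cite{CT} support every minimal resolution on a \emph{homology} CW-poset, which need not come from a cell complex. We know of no earlier general construction of cellular resolutions whose size is polynomial in $\beta$.

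\section{Attaching cells}

In this section we show that, once the $2$-skeleton is simply connected in the relevant degrees, the rest of a resolution can be realized without waste. A homology class is \emph{spherical} if it is the image of an integral fundamental class under a map from a sphere.

\begin{lemma}\label{L:hurewicz}
Let $d\ge2$, and let $W$ be a simply connected CW complex with $\RH_i(W;\kk)=0$ for $i<d$. Then $H_d(W;\kk)$ is spanned by spherical classes.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of finite abelian groups whose order is invertible in $\kk$. The groups $\RH_i(W;\ZZ)$ with $i<d$ are finitely generated and vanish after tensoring with $\kk$, so they lie in $\mathcal C$. By Serre's Hurewicz theorem modulo $\mathcal C$ \cite{Ser}, the cokernel of $\pi_d(W)\to H_d(W;\ZZ)$ lies in $\mathcal C$. Finally $H_d(W;\kk)=H_d(W;\ZZ)\otimes\kk$, because $\operatorname{Tor}(H_{d-1}(W;\ZZ),\kk)=0$.
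\end{proof}

\begin{proposition}\label{P:complete}
Let $X$ be a graded CW complex of dimension at most $d$, where $d\ge2$, and let $Z$ be the kernel of $G(X)_d\to G(X)_{d-1}$. Suppose that for every Betti degree $\gamma$ of $Z$ the space $X_{\le\gamma}$ is simply connected and $\RH_i(X_{\le\gamma};\kk)=0$ for $i<d$. Then $X$ is the $d$-skeleton of a graded CW complex $X'$ such that $G(X')_{>d}\to Z$ is a minimal free resolution.
\end{proposition}

\begin{proof}
There is nothing to do if $Z=0$. Otherwise, note that $Z_\gamma=H_d(X_{\le\gamma};\kk)$. By Lemma~\ref{L:hurewicz}, the spherical classes of the spaces $X_{\le\gamma}$, for $\gamma$ a Betti degree of $Z$, generate $Z$. Choose a minimal generating set among them. Represent each chosen class by a map $S^d\to X_{\le\gamma}$, and attach a $(d+1)$-cell of degree $\gamma$ along that map.

The new kernel is the first syzygy module of $Z$. Its Betti degrees are Betti degrees of $Z$, and in these degrees we have killed $H_d$ without changing $\pi_1$ or the lower homology. So the hypotheses hold with $d+1$ in place of $d$, and we conclude by induction on the projective dimension of $Z$.
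\end{proof}

The syzygies of the minimal generators of $I$ are generated by the Taylor relations between pairs of generators. A minimal generating subset of these relations defines a graph $\Gamma$, graded by $\cB$, such that $G(\Gamma)$ is a minimal presentation of $I$. We fix such a graph. It has $\beta_0$ vertices and $\beta_1$ edges, and $\Gamma_{\le\gamma}$ is connected for every $\gamma\in\deg(I)$.

\begin{proposition}\label{P:criterion}
Let $X$ be a graded CW complex obtained by attaching $2$-cells to $\Gamma$. Suppose that $X_{\le\gamma}$ is simply connected whenever $\gamma$ lies in $\cB$ or is the degree of a $2$-cell. Then $X$ is the $2$-skeleton of a complex that supports a free resolution of $I$ and satisfies, for all $\gamma$,
\[
f_{3,\gamma}-\beta_{3,\gamma}=f_{2,\gamma}-\beta_{2,\gamma}
\qquad\text{and}\qquad
f_{d,\gamma}=\beta_{d,\gamma}\quad\text{for }d\ne2,3.
\]
\end{proposition}

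\begin{proof}
Let $Z_1$ be the kernel of $G(\Gamma)_1\to G(\Gamma)_0$. It is generated in degrees $\alpha\in\cB$, where $H_1(X_{\le\alpha};\kk)=0$. Hence $G(X)_2\to Z_1$ is onto, and $G(X)_2$ is the direct sum of a minimal free cover of $Z_1$ and a free module $E$ that maps to zero. The rank of $E$ in degree $\gamma$, counting basis elements, is $f_{2,\gamma}-\beta_{2,\gamma}$.

The kernel $Z$ of $G(X)_2\to Z_1$ is the direct sum of $E$ and the first syzygy module of $Z_1$. So every Betti degree of $Z$ lies in $\cB$ or is the degree of a $2$-cell. Now apply Proposition~\ref{P:complete}.
\end{proof}

\section{Main results}

For $\alpha\in\cB$ let $\pi_\alpha$ be the free product of the fundamental groups of the components of $\Delta(\cB_{<\alpha})$; it is trivial if $\alpha$ is minimal. Let $w_\alpha$ be the least number of elements that generate $\pi_\alpha$ as a normal subgroup.

\begin{theorem}\label{T:main-1}
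There is a CW complex $X$, graded by $\cB$, with the following properties.

(a) $X$ supports a free resolution of $I$. For any isomorphism $\theta\colon\cB\to\cB(J)$, the same complex with degrees $\theta(\deg c)$ supports a free resolution of $J$.

(b) For every $\alpha\in\cB$,
\[
f_{d,\alpha}=
\begin{cases}
\beta_{d,\alpha}&\text{if }d\ne2,3,\\
\beta_{d,\alpha}+(w_\alpha-\beta_{2,\alpha})&\text{if }d=2,3.
\end{cases}
\]

(c) We have $w_\alpha\le\beta_1$, so $X$ has at most $\beta+2|\cB|\beta_1$ cells.
\end{theorem}

\begin{proof}
We attach $2$-cells to $\Gamma$, treating the elements of $\cB$ in the order of a linear extension. Suppose that we have reached $\alpha$, and that $X_{\le\gamma}$ is simply connected for all $\gamma\in\cB_{<\alpha}$. Let $W$ be the subcomplex $X_{\le\alpha}$ as it stands. We claim that $\pi_1(W)\cong\pi_\alpha$. If $\alpha$ is minimal then $W$ is a point, so assume it is not.

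Write $\Delta=\Delta(\cB_{<\alpha})$, and let $X_{<\alpha}$ be the union of the $X_{\le\gamma}$ with $\gamma\in\cB_{<\alpha}$. Each $\Delta(\cB_{\le\gamma})$ is a cone. Working one cell at a time, we therefore get a cellular map $\varphi\colon X_{<\alpha}\to\Delta$ that carries each $X_{\le\gamma}$ into $\Delta(\cB_{\le\gamma})$. Since the $X_{\le\gamma}$ are simply connected, we also get a cellular map $\psi$ from the $2$-skeleton of $\Delta$ to $X_{<\alpha}$ that carries the $2$-skeleton of each $\Delta(\cB_{\le\gamma})$ into $X_{\le\gamma}$. The same induction on cells shows that, on $1$-skeleta, $\psi\varphi$ and $\varphi\psi$ are homotopic to the inclusions. So $\varphi$ induces a bijection on components and isomorphisms on their fundamental groups.

By \eqref{E:betti}, $X_{<\alpha}$ thus has $\beta_{1,\alpha}+1$ components. The connected space $W$ arises from it by adding $\beta_{1,\alpha}$ edges, which must join the components in a tree. This proves the claim.

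We can therefore make $X_{\le\alpha}$ simply connected by attaching $w_\alpha$ two-dimensional cells of degree $\alpha$. Moreover $\pi_1(W)$ is a quotient of $\pi_1(\Gamma_{\le\alpha})$, which is free of rank at most $\beta_1$, so $w_\alpha\le\beta_1$. Once all of $\cB$ has been treated, Proposition~\ref{P:criterion} completes the construction and gives (b) and (c). The second assertion in (a) is Lemma~\ref{L:relabel}.
\end{proof}

\begin{remark}\label{R:X0}
By \eqref{E:betti}, $\beta_{2,\alpha}$ is the dimension of $\pi_\alpha^{\mathrm{ab}}\otimes\kk$. So $X$ supports the minimal resolution whenever, for instance, all the groups $\pi_\alpha$ are free.

The first three terms of the minimal resolution are always cellular. Indeed, loops span the first homology of each graph $\Gamma_{\le\alpha}$, so the module $Z_1$ has a minimal generating set consisting of loops. Attaching $2$-cells along them gives a complex $X_0$, graded by $\cB$, with $G(X_0)\cong F_{\le2}$. If $I$ has projective dimension $p\le2$, then $X_0$ supports its minimal resolution. If $p\ge3$, then the complex of Theorem~\ref{T:main-1} has the least possible dimension, namely $p$.
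\end{remark}

\begin{theorem}\label{T:main-2}
There is a CW complex $\widehat X$, graded by $\cB\cup\{0\}$, with a vertex $*$ of degree $0$ such that $G(\widehat X)/G(*)$ is a minimal free resolution of $R/I$. After relabeling, the same complex gives the minimal free resolution of the quotient by any monomial ideal with Betti poset isomorphic to $\cB$.
\end{theorem}

\begin{proof}
Let $Y$ be the unreduced suspension of $X_0$. Give its two poles degree $0$, give the suspension of a cell $c$ the degree of $c$, and let $*$ be one of the poles. Up to signs, $G(Y)/G(*)$ is the beginning $R\leftarrow F_0\leftarrow F_1\leftarrow F_2$ of the minimal resolution of $R/I$.

For $\gamma\in\deg(I)$ the space $(X_0)_{\le\gamma}$ is connected and has $H_1=0$ over $\kk$. Its suspension $Y_{\le\gamma}$ is therefore simply connected, with no reduced homology over $\kk$ below dimension $3$. Proposition~\ref{P:complete} with $d=3$ now produces $\widehat X$. For the last assertion, apply Lemma~\ref{L:relabel} to the part of the resolution in positive homological degrees.
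\end{proof}

If degrees outside $\cB$ are allowed, one $2$-cell can serve many Betti degrees at once.

\begin{theorem}\label{T:main-3}
There is a graded CW complex that supports a free resolution of $I$ and satisfies $f_d=\beta_d$ for $d\ne2,3$, as well as
\[
f_3-\beta_3=f_2-\beta_2
\qquad\text{and}\qquad
f_2\le\min\bigl\{\beta_0\beta_1,\ 2\beta_1|\cB|^{1/2}\bigr\}.
\]
In particular it has at most $\beta+4\beta^{3/2}$ cells.
\end{theorem}

\begin{proof}
We may assume $\beta_1>0$. For vertices $a,v$ of $\Gamma$, fix a path $p(a,v)$ from $a$ to $v$ in $\Gamma_{\le\deg a\vee\deg v}$, constant if $a=v$. For a vertex $a$ and an edge $e$ from $v$ to $w$, let $c(a,e)$ be a $2$-cell of degree $\deg a\vee\deg e$ attached along the loop $p(a,v)\,e\,p(a,w)^{-1}$. If $a$ lies in $\Gamma_{\le\gamma}$, then these loops, for $e$ in $\Gamma_{\le\gamma}$, generate $\pi_1(\Gamma_{\le\gamma},a)$.

Let $H$ be a set of vertices. Attach $c(a,e)$ for all $a\in H$ and all edges $e$. In addition, for each $\alpha\in\cB$ such that $\Gamma_{\le\alpha}$ misses $H$, choose a vertex $a_\alpha$ of $\Gamma_{\le\alpha}$ and attach $c(a_\alpha,e)$ for all edges $e$ of $\Gamma_{\le\alpha}$. If $\gamma$ lies in $\cB$ or is the degree of an attached cell, then for some vertex $a$ of $\Gamma_{\le\gamma}$ all the cells $c(a,e)$ with $e$ in $\Gamma_{\le\gamma}$ are present. So $X_{\le\gamma}$ is simply connected, and Proposition~\ref{P:criterion} applies.

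Taking all vertices for $H$ gives $f_2\le\beta_0\beta_1$. Alternatively, select each edge independently with probability $\rho$, and put one endpoint of each selected edge in $H$. If $\Gamma_{\le\alpha}$ has $n_\alpha$ edges, the expected value of $f_2$ is at most
\[
\rho\beta_1^2+\sum_{\alpha\in\cB}n_\alpha(1-\rho)^{n_\alpha}
\le\rho\beta_1^2+|\cB|/\rho .
\]
If $|\cB|^{1/2}\le\beta_1$, take $\rho=|\cB|^{1/2}/\beta_1$. Otherwise take $\rho=1$, for which the sum vanishes. In both cases some $H$ gives $f_2\le2\beta_1|\cB|^{1/2}$.
\end{proof}

\begin{remark}
It is sometimes required that the degree of a cell be the join of the degrees of the vertices in its closure. This can be arranged in Theorems~\ref{T:main-1} and~\ref{T:main-3}. It holds for the edges of $\Gamma$. A higher cell of degree $\gamma$ is attached to a connected subcomplex whose vertex degrees have join $\gamma$, and its attaching map can be deformed to pass through all of these vertices.
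\end{remark}

\section{How many extra cells are needed?}

We begin with a space that has very little homology, but cannot be made acyclic with few cells. Choose $\ell\in\{2,3\}$ different from the characteristic of $\kk$. Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with the standard curves $c_1,\dots,c_{2g}$, two on each handle. Let $K_g$ be obtained from $\Sigma$ by attaching a disk to each $c_i$ along a covering map of degree $\ell$. Then $H_1(K_g;\ZZ)=(\ZZ/\ell)^{2g}$, and $\RH_*(K_g;\kk)$ is one-dimensional, spanned by $[\Sigma]$.

Gluing $g$ copies of one triangulated block in a row, and capping the two ends, we get a pure two-dimensional triangulation of $K_g$. It has $\Theta(g)$ triangles, and every vertex lies in at most $D$ of them. Here $D$ and all implied constants are absolute.

\begin{lemma}\label{L:surface}
If an acyclic CW complex $K'$ contains $K_g$ as a subcomplex, then it has at least $(g-1)/2$ two-dimensional cells outside $K_g$.
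\end{lemma}

\begin{proof}
Let $r$ be the number of these cells. We may enlarge $\kk$ so that it contains a primitive $\ell$th root of unity $\zeta$. The image of
\[
H^1(K';\ZZ/\ell)\longrightarrow H^1(K_g;\ZZ/\ell)=(\ZZ/\ell)^{2g}
\]
has codimension at most $r$, so it maps isomorphically onto some set of at least $2g-r$ coordinates. Hence there is a class $\chi\in H^1(K';\ZZ/\ell)$ that vanishes on at most $r$ of the curves $c_i$. Let $\cL$ be the rank one local system on $K'$ with monodromy $\zeta^\chi$.

By Poincar\'e duality, the cup product pairing between $H^1(\Sigma;\cL)$ and $H^1(\Sigma;\cL^{-1})$ is perfect. Their common dimension $h$ is at least $2g-2$, by the Euler characteristic.

The cokernel of $H^1(K';\cL)\to H^1(K_g;\cL)$ embeds in $H^2(K',K_g;\cL)$, so it has dimension at most $r$. The obstruction to extending a class in $H^1(\Sigma;\cL)$ over the $i$th disk factors through $H^1(c_i;\cL)$. This group vanishes if $\chi(c_i)\ne0$, and is one-dimensional otherwise. So the cokernel of $H^1(K_g;\cL)\to H^1(\Sigma;\cL)$ also has dimension at most $r$. The image of $H^1(K';\cL)$ in $H^1(\Sigma;\cL)$ therefore has dimension at least $h-2r$, and the same holds for $\cL^{-1}$.

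These two images are orthogonal, because $[\Sigma]=0$ in $H_2(K';\kk)$. Thus $2(h-2r)\le h$, which gives $r\ge h/4\ge(g-1)/2$.
\end{proof}

Next we build ideals containing many copies of this obstruction. The construction is a variant of the nearly Scarf ideals of \cite{PV,Vel}. Let $Y$ be a simplicial complex with vertex set $A$. Write $|Y|$ for its number of nonempty faces, and $Y[S]$ for the subcomplex induced on $S\subseteq A$. Let $(A_t)_{t\in T}$, with $|T|\ge2$, be subsets of $A$ such that
\begin{enumerate}
\item[(i)] each $Y[A_t]$ is homotopy equivalent to $K_g$;
\item[(ii)] if $S$ is a nonempty intersection of sets $A_t$ for two or more different indices, then $Y[S]$ is acyclic.
\end{enumerate}
These conditions imply that the sets $A_t$ are pairwise incomparable and are not faces. Let $\cS$ consist of the sets $A_t$ and all faces of $Y$, including the empty one. Take a variable $x_S$ for each $S\in\cS$, and let $I$ be generated by the monomials
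\[
u_a=\prod_{S\in\cS,\ a\notin S}x_S\qquad(a\in A).
\]
For a degree $\gamma$ put $A(\gamma)=\{a\in A\mid u_a\text{ divides }x^\gamma\}$. For nonempty $S\subseteq A$, let $\deg S$ be the degree of $\operatorname{lcm}\{u_a\mid a\in S\}$. If $\gamma\ge0$, then $A(\gamma)$ is the intersection of the members $S$ of $\cS$ with $\gamma_S=0$. So $A(\gamma)$ is a face, one of the sets $A_t$, an intersection as in (ii), or $A$. Also $A(\deg S)=S$ if $S=A$ or $\emptyset\ne S\in\cS$.

\begin{lemma}\label{L:resolution}
The minimal resolution $F$ of $I$ has the following basis: one element of degree $\deg\sigma$ in homological degree $\dim\sigma$ for each nonempty face $\sigma$; one element of degree $\deg A_t$ in homological degree $3$ for each $t$; and at most $|Y|+|T|$ elements of degree $\deg A$. If $Y$ is connected, none of the last lies in homological degree $0$ or $1$.
\end{lemma}

\begin{proof}
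Start with the simplicial chain complex of $Y$. For each $t$ adjoin an element whose boundary is a cycle generating $H_2(Y[A_t];\kk)$. Then adjoin elements of degree $\deg A$ whose boundaries give a basis for the reduced homology of the complex built so far. Homogenize. By (i) and (ii), the strand in degree $\gamma\in\deg(I)$ is acyclic for each of the four possible types of $A(\gamma)$, and the other strands are zero. The boundary of each basis element involves only basis elements of strictly smaller degree, so the resolution is minimal.
\end{proof}

\begin{proposition}\label{P:lower}
Let $X$ support a free resolution of $I$. Suppose that $X$ is graded by $\cB$, or that every intersection in \textup{(ii)} is a face of $Y$. Then
\[
f_2-\beta_2\ge|T|(g-1)/2.
\]
\end{proposition}

\begin{proof}
For $S\subseteq A$ let $X_S$ be the subcomplex of cells $c$ with $A(\deg c)\subseteq S$. Then $X_S\cap X_{S'}=X_{S\cap S'}$ and $X_\emptyset=\emptyset$. If $\emptyset\ne S\in\cS$, the basis elements of $F$ whose degree $\gamma$ satisfies $A(\gamma)\subseteq S$ are exactly those with $\gamma\le\deg S$. So $X_S$ is acyclic, by Lemma~\ref{L:lower-set}.

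Fix $t$, and let $W$ consist of the cells $c$ with $A(\deg c)\subsetneq A_t$. Under either hypothesis, $A(\deg c)$ is a face for each such cell. Hence $W$ is the union of the $X_\sigma$, where $\sigma$ ranges over the faces of $Y[A_t]$. Simplices are contractible, so induction on cells gives a cellular map $W\to Y[A_t]$ that carries each $X_\sigma$ into the simplex $\sigma$. An intersection of sets $X_\sigma$ and the corresponding intersection of simplices are both empty or both acyclic. By the Mayer--Vietoris sequence and induction on the number of faces, the map is an isomorphism on homology over $\kk$.

Compose it with a cellular homotopy equivalence $Y[A_t]\to K_g$, and use the composite to form $K'=K_g\cup_WX_{A_t}$. By excision and the five lemma, $X_{A_t}\to K'$ is an isomorphism on homology over $\kk$, so $K'$ is acyclic. By Lemma~\ref{L:surface}, at least $(g-1)/2$ two-dimensional cells $c$ satisfy $A(\deg c)=A_t$. By Lemma~\ref{L:resolution}, $\beta_{2,\deg c}=0$ for these cells. Since $f_{2,\gamma}\ge\beta_{2,\gamma}$ in all degrees, summing over $t$ proves the claim.
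\end{proof}

\begin{theorem}\label{T:lower}
There is an absolute constant $c>0$ such that, over every field, each of the following statements holds for some monomial ideals $I$ with $\beta$ arbitrarily large.

(a) Every CW complex graded by $\cB$ that supports a free resolution of $I$ has $f_2-\beta_2\ge c\beta^2$.

(b) Every CW complex that supports a free resolution of $I$ has $f_2-\beta_2\ge c\beta_0\beta_1$.

(c) Every CW complex that supports a free resolution of $I$ has $f_2-\beta_2\ge c\beta^{1+c}$.
\end{theorem}

\begin{proof}
In each case we specify $Y$ and the sets $A_t$. By Lemma~\ref{L:resolution} we will have $|T|\le\beta\le2(|Y|+|T|)$.

(a) Remove one open triangle of $\Sigma$ from the triangulated $K_g$. The resulting complex $Y_0$ is acyclic. Let $Y$ be obtained from $Y_0$ by attaching $g$ cones over the boundary of the removed triangle. Let $A_t$ consist of the vertices of $Y_0$ and the apex of the $t$th cone. Then $Y[A_t]$ is homeomorphic to $K_g$, and every intersection in (ii) induces $Y_0$. Here $\beta=O(g)$, while Proposition~\ref{P:lower} gives $f_2-\beta_2\ge g(g-1)/2$.

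For the other two parts we use a common recipe. Let $K$ be a simplicial complex homotopy equivalent to $K_g$. Let $T$ be a finite vector space, with a subspace $T_v$ for each vertex $v$ of $K$. Put
\[
A=\coprod_vT/T_v,\qquad A_t=\{(v,\,t+T_v)\mid v\text{ a vertex of }K\}.
\]
Place a copy of $K$ on each $A_t$, and let $Y$ be the union of these copies. Every face of $Y$ projects to a face of $K$, so $Y[A_t]\cong K$. The intersection $A_s\cap A_t$ lies over $\{v\mid s-t\in T_v\}$. So Proposition~\ref{P:lower} applies to all graded CW complexes, provided that
\begin{equation}\label{E:face}
\{v\mid u\in T_v\}\text{ is a face of $K$ for every nonzero }u\in T.
\end{equation}

(b) Start with a triangulation of $K_2$. While there are two nonadjacent vertices with a common neighbor, add the edge between them and the triangle on the three vertices. These steps preserve the homotopy type, and they end in a complex $K$ in which any two vertices are adjacent. Identify its $n$ vertices with distinct elements of a large finite field $\FF_q$. Let $T$ be the space of polynomials of degree at most $2$ over $\FF_q$, and let $T_v$ consist of those vanishing at $v$. Condition \eqref{E:face} holds because a nonzero $u$ has at most two roots. The complex $Y$ is connected, so $\beta_0=nq$ and $\beta_1=\binom n2q^2$. On the other hand $f_2-\beta_2\ge q^3/2$, and $n$ is bounded by an absolute constant.

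(c) Let $K$ be our triangulation of $K_g$, and choose a prime $q=\Theta(g)$ that is at least the number of its triangles. Put $T=\FF_q^{2D}$. Assign to the triangles $\tau$ distinct vectors $b_\tau$ of the form $(1,\lambda,\dots,\lambda^{2D-1})$, so that any $2D$ of them are linearly independent. Let $T_v$ be spanned by the $b_\tau$ with $v\in\tau$.

A nonzero $u\in T$ has at most one expression as a combination of at most $D$ of the vectors $b_\tau$. If there is none, the set in \eqref{E:face} is empty. Otherwise it is the intersection of the triangles that occur in the expression. So \eqref{E:face} holds.

Each face $\sigma$ of $K$ lies in a triangle $\tau$, and then $b_\tau\in\bigcap_{v\in\sigma}T_v$. Hence at most $|T|/q$ faces of $Y$ lie over $\sigma$, and $|Y|=O(|T|)$. It follows that $\beta=\Theta(q^{2D})$, while
\[
f_2-\beta_2\ge q^{2D}(g-1)/2=\Omega\bigl(\beta^{1+1/(2D)}\bigr).\qedhere
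\]
\end{proof}

The decomposition into a minimal resolution and trivial complexes gives
\[
f_2-\beta_2\le(f_1-\beta_1)+(f_3-\beta_3).
\]
So in these examples a dimension adjacent to $2$ must also have extra cells. Two exceptional dimensions, as in Theorems~\ref{T:main-1} and~\ref{T:main-3}, is therefore the least possible number.

\begin{remark}\label{R:cube}
Simplicial resolutions need not have size polynomial in $\beta$. Let $I=\prod_{i=1}^p(x_i,y_i)$. Its generators correspond to the vertices of the cube $Q=[0,1]^p$, and $\beta=3^p$. Suppose that a simplicial complex $X$ supports a free resolution of $I$. Send each vertex of $X$ to a vertex of $Q$ whose monomial divides its label, and extend affinely to a map $X\to Q$.

The faces of $X$ whose labels avoid a given variable map into the corresponding facet of $Q$. Let $W$ be the union of these $2p$ subcomplexes. Corresponding intersections of subcomplexes and of facets are both empty or both acyclic, so $W\to\partial Q$ is an isomorphism on homology over $\kk$. Since $X$ is acyclic, its image cannot miss an interior point of $Q$. By Carath\'eodory's theorem, the images of the $p$-dimensional faces of $X$ then cover $Q$ up to measure zero.

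We finish with the usual volume bound for triangulations of the cube. By Hadamard's inequality each of these images has volume at most $p^{p/2}/p!$. So $X$ has at least $(\sqrt p/e)^p=\beta^{\Omega(\log\log\beta)}$ faces.
\end{remark}

For complexes graded by the Betti poset, Theorems~\ref{T:main-1} and~\ref{T:lower}(a) show that the worst-case size of a smallest cellular resolution is $\Theta(\beta^2)$. For arbitrary degrees, Theorems~\ref{T:main-3} and~\ref{T:lower}(c) place the exponent between $1+c$ and $3/2$. Finding its exact value remains an open problem.

\end{document}
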